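\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hx}{H^{\oplus}}
\newcommand{\Qu}{Q^{\mathrm u}}
\newcommand{\Smin}{S_{\min}}
\newcommand{\Id}{\mathrm{Id}}
\title[The exact time exponent of reversible simulation]
      {The Exact Time Exponent of\\ Black-Box Reversible Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68Q17; Secondary 68Q12, 68Q25}
\keywords{Reversible computation, pebble game, time--space trade-off,
random oracle, Kraft inequality}

\begin{document}

\begin{abstract}
The time exponent $1.3317\ldots$ of space-optimal reversible pebbling is
shown to be the true exponent of black-box reversible simulation at
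minimal memory, and the exponent is found for every larger logarithmic
memory budget.  The proof identifies arbitrary reversible circuits with a
game in which pebbles may share a register, and establishes a Kraft
inequality for that game.  It follows that Bennett's simulation minimizes
the space--time product up to a constant factor among all black-box
simulations.  For long words the results extend to unitary quantum
circuits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider an irreversible computation that passes through $w$-bit states
$x_1,\dots,x_n$, where $x_i=f_i(x_{i-1})$.  The input $x_0$ is not charged
to memory, so we take $f_1$ to be a constant function.  A \emph{query} maps
$(i,y,y')$ to $(i,y,y'\oplus f_i(y))$.  Its three fields are the
\emph{index}, the \emph{argument} and the \emph{answer}.  The index has
$\Smin(n)=\lceil\log_2(n+1)\rceil$ bits, and a query with index outside
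$\{1,\dots,n\}$ does nothing.

A \emph{reversible simulation} with $B$ bits and $T$ queries starts from
$0^B$ and alternates arbitrary permutations $U_0,\dots,U_T$ of $\{0,1\}^B$,
independent of $f$, with $T$ queries on fixed bits of its memory.  It
\emph{succeeds} if it ends with $x_n$ in the argument field, whatever the
other bits contain.  A \emph{unitary simulation} uses $B$ qubits, arbitrary
unitaries $U_t$ and one final measurement.  Let $Q(n,w,B)$ be the least $T$
for which some reversible simulation succeeds with probability at least
$1/2$ for uniformly random $f$, and let $\Qu(n,w,B)\le Q(n,w,B)$ be its
unitary analogue.

The standard simulations come from Bennett's pebble game \cite{Ben89}, in
which a pebble stores one $x_i$ and may be placed on or removed from node
$i$ when $i=1$ or node $i-1$ is pebbled.  With $S$ pebbles, let $H(n,S)$ be
the least number of moves needed to pebble node $n$, and $F(n,S)$ the least
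number needed to leave a pebble there and nowhere else.  The game is well
understood.  The value $H(n,S)$ is finite iff $S\ge\Smin(n)$ \cite{LTV98}.
Knill \cite{Knill95} found a recursion for $F$, and showed that the least
space--time product is $n\,4^{(1+o(1))\sqrt{\log_2n}}$.  Yokoyama
\cite[Theorems 1.1--1.3]{Yok26} proved that
\begin{equation}\label{eq:yok}
   H\bigl(n,\Smin(n)\bigr)=n^{1+\kappa^*+o(1)},\qquad
   \kappa^*=\sup_{q>0}\Bigl(\frac1q-\log_2\rho_c(q)\Bigr)=0.3317423792\ldots,
\end{equation}
where $\rho_c(q)$ is the positive solution of $\rho^{-q}+(1{+}\rho)^{-q}=1$.

Less is known about whether the game describes the cost of reversibility
itself.  Li and Vit\'anyi \cite{LV96} conjectured that Bennett's simulation
is optimal in space.  Lange, McKenzie and Tapp \cite{LMT00} refuted this by
a simulation that takes exponential time.  Frank and Ammer \cite{FA01} then
conjectured optimality for the space--time product, and proved that,
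relative to an oracle, linear-time simulation needs $\Omega(w\log n)$ bits.
They extract a pebbling from the queries and compress the pebbled values by
running the machine in one direction of time.  This loses a factor of two
in memory, which is enough to change the time exponent.  For unitary
circuits, Zhandry \cite{Zha24} separated computation with and without
measurements, but by a task that is not classical.  The exponent of general
simulations was not known for any logarithmic memory budget.

\begin{theorem}[exact exponent]\label{thm:main}
Fix $\alpha\ge1$ and put
\[
   \kappa(\alpha)\;=\;\sup_{q>0}\Bigl(\frac1q-\alpha\log_2\rho_c(q)\Bigr).
\]
Let $n\to\infty$ with $w/\log n\to\infty$, and let
$B=(\alpha+o(1))\,w\log_2n$ satisfy $B\ge(w+1)\Smin(n)$.  Then
\[
   Q(n,w,B)\;=\;n^{1+\kappa(\alpha)+o(1)} .
\]
In particular, the exponent at minimal memory is $1.3317423792\ldots$\,.
If $w\ge n^{3/2}$, the same formula holds for $\Qu$.
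\end{theorem}

Theorem~\ref{thm:main} cannot be proved by turning every simulation into a
pebbling with the same resources, because some simulations beat every
pebbling.  They store the XOR of two states in one register.  Such
encodings have been studied for irreversible memory-hard functions under
the name of entangled pebbling \cite{ACKKPT16,Mar26}.  The second result
says that, for reversible computation, they are the only additional
resource.

In the \emph{shared game}, a \emph{configuration} is a list of $S$ pairwise
disjoint sets of nodes, called \emph{registers}.  Node $i$ is
\emph{exposed} if some register equals $\{i\}$, and node $0$ is always
exposed.  A \emph{move at $i$} passes between two configurations that both
expose $i-1$ and that agree once $i$ is deleted from both.  Thus it may
insert $i$, remove it, transfer it to another register, or do nothing.  A
\emph{play} is a sequence of moves that starts with all registers empty.
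Let $\Hx(n,S)$ be the least number of moves of a play that ends with $n$
exposed, or $+\infty$ if there is none.  Clearly $\Hx\le H\le F$.

\begin{theorem}[exact model]\label{thm:model}
Let $n,S\ge2$.
\begin{enumerate}
\item[(a)] If $\Hx(n,S)$ is finite, some reversible simulation with
$Sw+\Smin(n)$ bits and at most $\Hx(n,S)$ queries succeeds for every $f$.
\item[(b)] Let $T<\Hx(n,S)$ and $N=n(T+1)$.  A reversible simulation with
$B$ bits and $T$ queries succeeds with probability at most
\[
   N\,2^{-w}+N^{S+2}\,2^{B-(S+1)w}.
\]
\item[(c)] Let $T<\Hx(n,S)$.  A unitary simulation with $B$ qubits and $T$
queries succeeds with probability at most
\[
   (2n+1)^{2T}\max\bigl(2^{-w},\,2^{B-(S+1)w}\bigr).
\]
\end{enumerate}
\end{theorem}

Fix $n$, $S\ge\Smin(n)$ and $\varepsilon>0$.  For all large $w$, it follows
that $Q=\Qu=\Hx(n,S)$ throughout the range
$Sw+\Smin(n)\le B\le(S+1-\varepsilon)w$.  This can be smaller than
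$H(n,S)$.  With three registers, move at
\[
   1,\ 2,\ 3,\ 4,\ 3,\ 1,\ 2,\ 1,\ 5,\ 6,\ 5,\ 7 ,
\]
where the fourth move inserts $4$ into the register of $1$, and the sixth
transfers $1$ to the empty register.  This gives $\Hx(7,3)\le12$, whereas
the recursions of \cite{Knill95,Yok26} give $H(7,3)=13$.  The next theorem
shows that such savings improve neither the exponent nor the reach.

\begin{theorem}[cost of the shared game]\label{thm:game}
For all $n,S\ge1$ and $q>0$,
\[
   \Hx(n,S)\;\ge\;\tfrac12\,n^{1+1/q}\rho_c(q)^{-S}.
\]
Moreover, $\Hx(n,S)$ is finite iff $n\le2^S-1$.
\end{theorem}

The lower bounds of \cite{Knill95,Yok26} cut a play where its leftmost
pebble is farthest to the right.  That argument fails here, since the low
nodes may all be hidden in the registers of high ones.  We instead average
two plays, one of them obtained by time reversal.  The resulting bound also
settles the conjecture of Frank and Ammer in the black-box model.

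\begin{theorem}[space--time product]\label{thm:product}
Let $n\to\infty$ with $w/\log n\to\infty$.  Then
\[
   \min_B\,B\cdot Q(n,w,B)\;=\;
   \Theta\Bigl(wn\sqrt{\log n}\;4^{\sqrt{\log_2n}}\Bigr),
\]
and Bennett's strategy attains this order.  If $w\ge n^{3/2}$, the same
holds for $\Qu$.
\end{theorem}

All the lower bounds concern black-box access.  They do not apply to
simulations that inspect a program for $f$.  From earlier work the proofs
use Dilworth's theorem, the standard pebbling strategies, and
\eqref{eq:yok}, which supplies the value of $\kappa^*$ and the upper bound
at $\alpha=1$.

\section{A Kraft inequality}\label{sec:kraft}

Fix $q>0$ and write $\rho=\rho_c(q)$.  The function $\rho_c$ is decreasing
and exceeds $1$, and
\begin{equation}\label{eq:rho}
   \rho^{-q}\ge\tfrac12,\qquad\qquad \ln\rho\le2^{1-q}/q\quad(q\ge1).
\end{equation}
The first inequality holds because $\rho^{-q}$ is the larger of two terms
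with sum $1$.  The second follows from $\rho^{-q}\ge1-2^{-q}$.

Let $|\sigma|$ be the number of nonempty registers of a configuration
$\sigma$.  Give a move $\sigma\to\sigma'$ the weight
$\rho^{|\sigma|}+\rho^{|\sigma'|}$, and let $W_i$ be the total weight of
the moves at $i$.  If a play ends with $z$ exposed, it has moved at each of
$1,\dots,z$, so $W_1,\dots,W_z$ are positive.

A sequence of moves can be reversed, and this preserves its weights.  Two
further operations turn a play into a play without increasing any $W_i$.
\begin{itemize}
\item \emph{Restriction to $[1,p]$} deletes the nodes above $p$ from all
configurations, together with the moves at those nodes.
\item \emph{Tidying} applies when a register ends with two or more nodes.
Among them, let $j$ be the one whose last move comes latest.  From that
move on, the register holds $j$ and another node, so it exposes nothing.
We may therefore omit $j$ from all configurations after that move.  All
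moves remain legal, and no $|\sigma|$ changes.
\end{itemize}

\begin{lemma}[Kraft inequality]\label{lem:kraft}
If a play ends in a configuration $\sigma$ that exposes node $z\ge0$, then
\[
   \sum_{i=1}^{z}W_i^{-q}\;\le\;1-\rho^{-q|\sigma|}.
\]
\end{lemma}

\begin{proof}
We use induction on $z$; the case $z=0$ is trivial.  Let $z\ge1$.
Restriction and tidying can only increase the left side and decrease the
right side.  We may thus assume that the play $\sigma_0,\dots,\sigma_L$
uses only nodes of $[1,z]$, and that the nonempty registers of $\sigma_L$
are singletons $\{p_1\},\dots,\{p_r\}$ with $p_1<\dots<p_r=z$.  Put
$p=p_{r-1}$, or $p=0$ if $r=1$, and
\[
   X=\sum_{i\le p}W_i^{-q},\qquad Y=\sum_{p<i\le z}W_i^{-q}.
\]

Let $\sigma_{t-1}\to\sigma_t$ be the last move at $z$.  For $s\ge t$, let
$\tau_s$ be $\sigma_s$ with the register containing $z$ emptied, so that
$|\sigma_s|=|\tau_s|+1$.  That register exposes no node below $z$.  Hence
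$\tau_t,\dots,\tau_L$ is a sequence of legal moves, and $\tau_t$ exposes
$z-1$.

For $i<z$, let $A_i$ be the weight at $i$ of $\sigma_0,\dots,\sigma_{t-1}$,
and let $C_i$ be the weight at $i$ of $\tau_t,\dots,\tau_L$.  Put
$A_z=\rho^{|\sigma_{t-1}|}$ and $C_z=\rho^{|\tau_t|}$.  Then
\begin{equation}\label{eq:split}
   W_i\;\ge\;A_i+\rho\,C_i\qquad(1\le i\le z).
\end{equation}

We apply the induction hypothesis to three plays.  The first is
$\sigma_0,\dots,\sigma_{t-1}$.  It ends with $z-1$ exposed, so
\begin{equation}\label{eq:first}
   \sum_{i\le z}A_i^{-q}\;\le\;1 .
\end{equation}
The second is the restriction of the whole play to $[1,p]$.  It ends in
$\tau_L$, which exposes $p$ and has $r-1$ nonempty registers, so
\begin{equation}\label{eq:second}
   X\;\le\;1-\rho^{-q(r-1)} .
\end{equation}
The third is the second followed by the reversed sequence
$\tau_L,\dots,\tau_t$.  It ends with $z-1$ exposed.  Its weight is at most
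$W_i+C_i$ at $i\le p$, and equals $C_i$ at $p<i<z$.  Therefore
\begin{equation}\label{eq:third}
   \sum_{i\le p}(W_i+C_i)^{-q}+\sum_{p<i\le z}C_i^{-q}\;\le\;1 .
\end{equation}

Average \eqref{eq:first} and \eqref{eq:third} with coefficients
$1/(1{+}\rho)$ and $\rho/(1{+}\rho)$.  By \eqref{eq:split},
\[
   \frac{A_i+\rho\,(W_i+C_i)}{1+\rho}\le W_i ,\qquad
   \frac{A_i+\rho\,C_i}{1+\rho}\le\frac{W_i}{1+\rho}.
\]
Since $x\mapsto x^{-q}$ is convex and decreasing, we obtain
$X+(1{+}\rho)^{q}\,Y\le1$.  Now use $(1{+}\rho)^{-q}=1-\rho^{-q}$ and
\eqref{eq:second}:
\[
   X+Y\;\le\;X+(1-\rho^{-q})(1-X)\;=\;1-\rho^{-q}(1-X)\;\le\;1-\rho^{-qr}.
   \qedhere
\]
\end{proof}

\section{An order on query histories}\label{sec:order}

A \emph{history} is a word $h_1\cdots h_{L+1}$ with
$h_1,\dots,h_L\in\{1,\dots,n\}$ and $h_{L+1}=n+1$.  In the applications, a
letter $i\le n$ records a query that applies $f_i$ to $x_{i-1}$, and the
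last letter records the output.  A history is \emph{grounded} if, for
$1\le i\le n$, every occurrence of $i+1$ is preceded by an occurrence of
$i$.

Let the letter $i\le n$ occur at place $s$ of a grounded history, and let
$e$ be the place of its next occurrence, or $+\infty$ if there is none.  If
$i+1$ occurs between $s$ and $e$, we call the pair $I=(s,e)$ a \emph{stay}
of node $i$, and call those occurrences its \emph{uses}.  Write $s_I,e_I$
for its ends and $a_I,b_I$ for its first and last use, so that
$s_I<a_I\le b_I<e_I$.  Define
\[
   I\prec J\quad\Longleftrightarrow\quad b_I<s_J\ \text{ and }\ e_I<a_J .
\]
In words, $J$ is written after the last use of $I$, and $I$ is erased
before the first use of $J$.  The relation is irreflexive and transitive.
The two lemmas below show that a small width of this order yields a play,
and that an antichain yields a way to read many states from one memory
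content.

\begin{lemma}[small width]\label{lem:width}
If a grounded history $h_1\cdots h_{L+1}$ has no antichain of $S+1$ stays,
then $\Hx(n,S)\le L$.
\end{lemma}

\begin{proof}
By Dilworth's theorem \cite{Dil50}, the stays can be partitioned into $S$
totally ordered classes, some possibly empty.  Let register $j$ of
$\sigma_t$ consist of the nodes of those stays $I$ in class $j$ for which
$s_I\le t<e_I$.  The registers are disjoint, $\sigma_0$ is empty, and
$\sigma_{t-1}$ and $\sigma_t$ agree once $h_t$ is deleted.

Suppose that $h_t=i+1\ge2$.  As the history is grounded, $t$ is a use of a
stay $I$ of node $i$.  Every other stay $J$ in the class of $I$ has
$e_J<a_I\le t$ or $s_J>b_I\ge t$.  Thus $i$ is exposed in both
$\sigma_{t-1}$ and $\sigma_t$.  Hence $\sigma_0,\dots,\sigma_L$ is a play,
and the case $t=L+1$ shows that it ends with $n$ exposed.
\end{proof}

\begin{lemma}[reading an antichain]\label{lem:read}
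If a grounded history has an antichain of $k$ stays, there are distinct
nodes $i_1,\dots,i_k$ and places
\[
   1\le u_k\le\dots\le u_1<v_1\le\dots\le v_k\le L+1
\]
such that, for every $j$:
\begin{enumerate}
\item[(i)] no letter $i_l$ or $i_l+1$ with $l\ge j$ occurs strictly between
$u_j$ and $v_j$;
\item[(ii)] $h_{u_j}$ or $h_{v_j}$ equals $i_j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e_I\le s_J$, then $I\prec J$.  On the antichain we therefore have
$\max s_I<\min e_I$, and in particular its stays belong to distinct nodes.
Start with $u=\max s_I$ and $v=u+1$, and declare these stays unread.  We
maintain the following invariant: every unread stay $I$ satisfies
$s_I\le u<v\le e_I$ and has no use strictly between $u$ and $v$.  While
some stay is unread, take the first applicable step below.

If $u$ or $v$ is a use of an unread stay, mark that stay as read, and
record its node and the pair $(u,v)$ as the next $i_j$ and $(u_j,v_j)$.
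The invariant gives (i), and (ii) holds by construction.

If $u\ne s_J$ for every unread $J$, decrease $u$ by one.

In the remaining case $u=s_J$ for some unread $J$, and no unread stay has a
use in $[u,v]$.  Hence $v<a_J\le L+1$.  If $v=e_I$ for an unread $I$, then
$b_I<u=s_J$ and $e_I<a_J$.  This would give $I\prec J$, which is
impossible.  So we may increase $v$ by one.

Each step preserves the invariant, and either reads a stay or enlarges
$[u,v]$ within $[1,L+1]$.  Thus all $k$ stays are eventually read.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Reversible simulations}\label{sec:classical}
For Theorem~\ref{thm:model}(a), represent a register by the XOR of the
states $x_i$ of its nodes.  A move at $i$ adds $x_i$ to at most two
registers, while another register holds exactly $x_{i-1}$ if $i>1$.  One
query performs this, after the registers have been swapped into position
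and the index has been set.  To add $x_i$ to two registers $R$ and $R'$,
add $R$ to $R'$, query into $R$, and add $R$ to $R'$ again.  At the end,
swap the register $\{n\}$ into the argument field.

For part (b) we use an encoding argument, as in \cite{FA01}, but run the
computation in both directions.  Generate $f$ as follows.  Draw
$g=(g_1,\dots,g_n)$ with the distribution of $f$, and draw
$x=(x_1,\dots,x_n)$ uniformly and independently.  Put $f_1\equiv x_1$, and
for $i\ge2$ let $f_i$ equal $g_i$ except that $f_i(x_{i-1})=x_i$.  Then $f$
is uniform.  We fix $g$ and bound the success probability over $x$.

Call a query a \emph{hit at $i$}, where $1\le i\le n$, if its index is $i$
and either $i=1$ or its argument is $x_{i-1}$.  All other queries act as
queries to $g$.  Regard a correct output as query number $T+1$ and as a hit
at $n+1$.  The hits of a successful run then spell a history with $L\le T$.

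Suppose that this history is not grounded, so that for some $i$ a hit at
$i+1$ precedes all hits at $i$.  Consider the run in which all queries with
index $i$ or $i+1$ are answered by $g$.  It does not depend on $x_i$, and
it agrees with the true run up to that hit.  Hence $x_i$ is one of its
$T+1$ arguments.  Summing over $i$, this case has probability at most
$N2^{-w}$.

Suppose instead that the history is grounded.  Since $T<\Hx(n,S)$,
Lemma~\ref{lem:width} gives an antichain of $k=S+1$ stays, to which we
apply Lemma~\ref{lem:read}.  Describe $x$ by the following data:
\begin{itemize}
\item the query number $t_0$ of the hit at place $u_1$, and the $B$ bits of
memory just after that query;
\item for each $j$, the node $i_j$ and the query number $t_j$ of the hit
given by (ii);
\item the $n-k$ states $x_i$ with $i\notin\{i_1,\dots,i_k\}$.
\end{itemize}

These data determine $x_{i_1},\dots,x_{i_k}$ in turn.  To find $x_{i_j}$,
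start from the recorded memory.  If $t_j>t_0$, run forward until just
before query $t_j$.  Otherwise run backward until just after query $t_j$.
In either case the argument field then holds $x_{i_j}$.  Every query
crossed on the way lies strictly between the hits at places $u_j$ and
$v_j$.  If its index is $i_l$ or $i_l+1$ with $l\ge j$, it is not a hit by
(i), so it acts as a query to $g$.  If it has any other index $i$, then
$x_{i-1}$ and $x_i$ are already known.  So every such query can be
performed or undone.

There are at most $N^{k+1}2^{B}2^{(n-k)w}$ descriptions and $2^{nw}$ values
of $x$.  This proves Theorem~\ref{thm:model}(b).

\subsection{Unitary simulations}
Generate $f$ in the same way and fix $g$.  For $1\le i\le n$, let $P_i$
project onto the basis states that are hits at $i$, and let $X_i$ add
$x_i\oplus g_i(x_{i-1})$ to the answer field.  Put
$E_i=\frac12(X_i-\Id)P_i$.  Let $E_{n+1}=P_{n+1}$ project onto argument
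$x_n$.  The query operators for $f$ and $g$ satisfy
\[
   O_f\;=\;O_g\Bigl(\Id+2\sum_{i=1}^nE_i\Bigr).
\]
Each $E_i$ is a contraction, satisfies $E_i=P_iE_iP_i$, and depends on $x$
only through $x_{i-1}$ and $x_i$.  The projector $P_{i+1}$ depends only on
$x_i$, and distinct values of $x_i$ give orthogonal projectors.

Expand $E_{n+1}U_TO_f\cdots U_1O_fU_0$ by the displayed identity.  The
result is a combination of products $K$, with positive coefficients that
sum to $(2n+1)^T$.  Each $K$ consists of unitaries independent of $x$,
interleaved with factors $E_{h_1},\dots,E_{h_{L+1}}$ whose indices form a
history with $L\le T$.  By the triangle inequality in $L^2$,
Theorem~\ref{thm:model}(c) follows once we show that
\begin{equation}\label{eq:term}
   \mathbb E_x\,\bigl\|K|0\rangle\bigr\|^2\;\le\;
   \max\bigl(2^{-w},\,2^{B-(S+1)w}\bigr).
\end{equation}

If the history is not grounded, then for some $i$ the first factor
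$E_{i+1}$ acts before any $E_i$.  It acts on a vector $\phi$ of norm at
most $1$ that does not depend on $x_i$.  Since
$\sum_{x_i}\|P_{i+1}\phi\|^2\le1$, the left side of \eqref{eq:term} is at
most $2^{-w}$.

If the history is grounded, apply Lemmas~\ref{lem:width}
and~\ref{lem:read} with $k=S+1$.  For each $j$, insert a factor $P_{i_j+1}$
next to the factor $E_{i_j+1}$ given by (ii), on the side that faces the
interval $(u_j,v_j)$.  This does not change $K$.  Let $M_j$ be the product
of the shortest block of consecutive factors that contains the first $j$
inserted projectors, and let $M_0=\Id$.

The intervals are nested.  Hence $M_j$ equals $P_{i_j+1}M'$ or
$M'P_{i_j+1}$, where $M'$ is $M_{j-1}$ multiplied by contractions.  By (i),
$M'$ does not depend on $x_{i_j}$.  Orthogonality gives, in the Frobenius
norm,
\[
   \mathbb E_{x_{i_j}}\|M_j\|_F^2\;\le\;2^{-w}\|M'\|_F^2
   \;\le\;2^{-w}\|M_{j-1}\|_F^2 .
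\]
As $\|M_0\|_F^2=2^B$, we get $\mathbb E_x\|M_k\|_F^2\le2^{B-kw}$.  The
remaining factors of $K$ are contractions, so
$\|K|0\rangle\|\le\|M_k\|_F$.  This proves \eqref{eq:term}.

\subsection{The lower bound}
Consider a play with $S$ registers and $T$ moves that ends with $n$
exposed, and let $m_i$ be its number of moves at $i$.  With
$\rho=\rho_c(q)$ we have $W_i\le2\rho^Sm_i$.  Convexity and
Lemma~\ref{lem:kraft} give
\[
   n\,(2T/n)^{-q}\;\le\;\sum_{i\le n}(2m_i)^{-q}\;\le\;\rho^{qS}-1 .
\]
This implies the inequality of Theorem~\ref{thm:game}.  By \eqref{eq:rho}
it also gives $n\le(2T)^q(2^S-1)$, and letting $q\to0$ shows that
$n\le2^S-1$.  The converse follows from $\Hx\le H$.  This proves
Theorem~\ref{thm:game}.

Now assume the hypotheses on $w$ of Theorem~\ref{thm:main}, and fix
$0<\varepsilon<1$.  Suppose that a simulation with $B$ bits succeeds with
probability at least $1/2$ using $T\le n^{7/5}$ queries.  Then
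$N=2^{o(w)}$, and in the unitary case $(2n+1)^{2T}=2^{o(w)}$.  Hence both
bounds of Theorem~\ref{thm:model} tend to $0$, uniformly over all $S$ with
$B\le(1-\varepsilon)Sw$.  For large $n$ it follows that
\begin{equation}\label{eq:transfer}
   T\;\ge\;\Hx(n,S),\qquad
   S=\Bigl\lceil\frac{B}{(1-\varepsilon)w}\Bigr\rceil .
\end{equation}
If $B=(\alpha+o(1))w\log_2n$, Theorem~\ref{thm:game} now gives, for each
fixed $q$,
\[
   \frac{\log T}{\log n}\;\ge\;
   1+\frac1q-\frac{\alpha}{1-\varepsilon}\log_2\rho_c(q)-o(1).
\]
Let $\varepsilon\to0$ and take the supremum over $q$.  The case
$T>n^{7/5}$ needs no argument, since $\kappa(\alpha)\le\kappa^*<2/5$.  This
proves the lower bound of Theorem~\ref{thm:main}.

\subsection{The upper bound}
For $\alpha=1$ the upper bound follows from \eqref{eq:yok} and
Theorem~\ref{thm:model}(a).  For $\alpha>1$ we adapt the subsolution method
of \cite{Yok26}; ordinary pebbles suffice.

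For an integer $S\ge1$ and a real $v\ge1$, let $R_S(v)\ge1$ be the largest
$m$ such that $F(m',S)\le m'v$ for all $m'\le m$.  Pebbling node $a$, then
node $a+b$, and then clearing node $a$ gives
$F(a{+}b,S)\le F(a,S)+F(b,S{-}1)+F(a,S{-}1)$.  Take $b=R_{S-1}(u+u')$, and
note that lengths up to $b$ need only $S-1$ pebbles.  For $S\ge2$ and
$u,u'\ge1$ we obtain
\begin{equation}\label{eq:rec}
   R_S(u{+}u')\;\ge\;R_{S-1}(u{+}u')+\min\bigl(R_S(u),R_{S-1}(u')\bigr).
\end{equation}

Fix $1<\beta<\alpha$, and put $\mu=1/\beta$ and
$\lambda=\kappa(\beta)/\beta$.  Then $\lambda>0$ by \eqref{eq:rho}, and the
definition of $\kappa$ says that
\begin{equation}\label{eq:disp}
   2^{q\lambda-\mu}\;\ge\;\rho_c(q)^{-q}\qquad(q>0).
\end{equation}
Choose $\eta>0$ with $(\mu-\eta)\alpha>1$.  Put $v_0=1+\rho_c(\eta/2)$, and
choose $\varepsilon>0$ with
$\varepsilon(\lambda+\log_2v_0)^2\le\eta/2$.  Define
\[
   \Psi_S(v)=2^{(\mu-\eta)(S-1)-\psi(\lambda S+c-\log_2v)},\qquad
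   \psi(\xi)=\tfrac{\varepsilon}{2}\max(\xi,0)^2,\qquad
   c=\log_2v_0+\frac{\mu}{2\varepsilon\lambda}.
\]
We show that $R_S(v)\ge\Psi_S(v)$, by induction on $S$ and then on
$\lceil\log_2v\rceil$.  If $S=1$, then $\Psi_S(v)\le1$.  The same holds if
$v\le v_0$, because then
\[
   \psi(\lambda S+c-\log_2v)\;\ge\;
   \tfrac{\varepsilon}{2}\Bigl(\lambda S+\frac{\mu}{2\varepsilon\lambda}\Bigr)^2
   \;\ge\;\mu S .
\]

Let $S\ge2$ and $v>v_0$.  Put $\xi=\lambda S+c-\log_2v$, $q=\psi'(\xi)\ge0$
and $\theta=2^{q\lambda-\mu}\ge1/2$.  Let $\rho=\rho_c(q)$ if $q\ge\eta/2$,
and $\rho=1$ otherwise.  Split $v$ as $u=v/(1{+}\rho)$ and $u'=\rho u$, so
that $1\le u\le v/2$ and $u'\ge1$.  We have
\[
   \psi(\xi+d)\;\le\;\psi(\xi)+qd+\eta/4
   \qquad\text{for } |d|\le\lambda+\log_2v_0 .
\]
Applying this to the three terms of \eqref{eq:rec} gives
\[
   \frac{\Psi_{S-1}(v)+\min\bigl(\Psi_S(u),\Psi_{S-1}(u')\bigr)}{\Psi_S(v)}
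   \;\ge\;2^{-\eta/4}
   \Bigl[2^{\eta}\theta+(1{+}\rho)^{-q}\min(1,\theta\rho^{q})\Bigr].
\]
If $q\ge\eta/2$, then $\theta\ge\rho^{-q}$ by \eqref{eq:disp}, so the
bracket is at least $1+(2^\eta-1)\theta\ge(1+2^\eta)/2$.  If $q<\eta/2$, it
is at least $(2^\eta+2^{-\eta/2})/2$.  In both cases it is at least
$2^{\eta/4}$, and \eqref{eq:rec} completes the induction.

Taking $v=2^{\lambda S+c}$ gives $R_S(v)\ge2^{(\mu-\eta)(S-1)}$.  For
$S=\lfloor(B-\Smin(n))/w\rfloor=(\alpha+o(1))\log_2n$, this exceeds $n$
when $n$ is large.  Hence
\[
   Q(n,w,B)\;\le\;F(n,S)\;\le\;n\,2^{\lambda S+c}
   \;=\;n^{1+\alpha\kappa(\beta)/\beta+o(1)} .
\]
The function $\kappa$ is convex and finite on $[1,\infty)$, so it is
continuous at $\alpha$.  Letting $\beta\to\alpha$ completes the proof of
Theorem~\ref{thm:main}.

\subsection{The space--time product}
Put $m=\sqrt{\log_2n}$.  Bennett's strategy with $j$ levels and $k$ segments
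per level reaches node $k^j$ with at most $jk$ pebbles and $(2k-1)^j$ moves
\cite{Ben89,LS90}.  Take $j=\lceil m\rceil$ and $k=\lceil n^{1/j}\rceil$,
and stop when node $n$ is first pebbled.  Since
$2^{m-1}\le n^{1/j}\le2^m$, we have $k^j=O(n)$.  The strategy thus uses
$O(m2^m)$ pebbles and $O(n2^m)$ moves, which gives the upper bound of
Theorem~\ref{thm:product}.

For the lower bound we may assume $T\le n^{7/5}$, because $B\ge2w$.  Apply
\eqref{eq:transfer} with $\varepsilon=1/2$, so that $4\le S\le3B/w$.
Choose $q\ge1$ with $q2^q=S$.  By \eqref{eq:rho} we have
$\rho_c(q)^S\le e^2$, so Theorem~\ref{thm:game} yields
\[
   BT\;\ge\;\frac{wS}{3}\,\Hx(n,S)\;\ge\;\frac{wn}{6e^2}\;q\,2^{q+m^2/q}.
\]
If $q\ge m/3$, then $q\,2^{q+m^2/q}\ge m4^m/3$, because $q+m^2/q\ge2m$.
Otherwise $q\,2^{q+m^2/q}\ge8^m\ge m4^m$.  This proves
Theorem~\ref{thm:product}.

\end{document}
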